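\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{ther}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wX}{\widetilde{X}}

\begin{document}

\title[Algebraic fibrations of K\"ahler groups]{An elementary proof of the virtual fibering alternative for K\"ahler groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Vidussi deduced from work of Delzant that a K\"ahler group which does not virtually algebraically fiber has virtual Albanese dimension at most one. We give a short direct proof, based on the gradient flow of a generic holomorphic one-form. Apart from the Hodge decomposition in degree one, its main tools are Sard's theorem and the maximum principle. It uses no Bieri--Neumann--Strebel theory, no pencils, and no Milnor fibrations.
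\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns algebraic fibrations of K\"ahler groups, the fundamental groups of compact connected K\"ahler manifolds. (A group \emph{algebraically fibers} if it has an epimorphism onto $\Z$ whose kernel is finitely generated. It does so \emph{virtually} if one of its finite index subgroups algebraically fibers.)

The model for such questions comes from dimension three, where every closed hyperbolic manifold has a finite cover that fibers over the circle \cite{Ag13}. Friedl and Vidussi \cite{FV21} found a counterpart for K\"ahler groups in terms of the \emph{Albanese dimension} $a(X)$, the complex dimension of the image of the Albanese map of $X$. Let $va(X)$ be the largest Albanese dimension of a finite cover of $X$. We write $va(G)\leq 1$ if $va(X)\leq 1$ for every compact K\"ahler manifold $X$ with fundamental group $G$. (It is enough to test one such $X$, by \cite[Proposition 2.1]{FV21}, but we will not need this.) Their main theorem is the following.

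\begin{ther}[Friedl--Vidussi]\label{thm:main}
Every K\"ahler group $G$ virtually algebraically fibers or satisfies $va(G)\leq 1$.
\end{ther}

It is obtained by applying the next statement, which is part of \cite[Lemma 2.3]{FV21}, to a finite cover.

\begin{ther}\label{thm:fiber}
If $X$ is a compact connected K\"ahler manifold with $a(X)\geq 2$, then $\pi_1(X)$ algebraically fibers.
\end{ther}

Our purpose is to prove Theorem \ref{thm:fiber} from first principles.

The proof in \cite{FV21} combines four results: Delzant's description \cite{De10} of the Bieri--Neumann--Strebel invariant of a K\"ahler group, the finiteness of the set of pencils with hyperbolic base orbifold \cite{De08}, the openness of the invariant \cite{BNS87}, and a theorem of Napier and Ramachandran on ascending HNN extensions \cite{NR08}. The last of these now has a simpler proof \cite{Li26a}. The shortest route we know of in the literature combines the finiteness of pencils with the theorem that an epimorphism onto $\Z$ whose kernel is not finitely generated comes from a pencil. That theorem was proved by potential theory in \cite[Theorem 4.3]{NR01}. It also follows from Simpson's Lefschetz theorem for the leaves of a holomorphic one-form \cite{Si93}, on which \cite{De10} rests as well.

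The work closest to ours is Simpson's, together with its variants by Zhou \cite{Zh19} and Liu \cite{Li26b}, and a minimax argument in the arXiv version of \cite{De10}. From them we take the general plan. One integrates a holomorphic one-form to a function $f$ on the universal cover, and shows that the sets $\{\re f>c\}$ are connected unless the form has compact leaves. The hard part of those arguments is to get past the zeros of the form, which need not be isolated. This is done by studying Milnor-type fibrations around the zero set and the connectivity of their fibers.

Here that study is replaced by one observation. If $\{\re f>c\}$ splits into two open pieces, consider their basins under the gradient flow of $\re f$. Since the flow preserves $\im f$, the common frontier of the basins is, away from the zeros, a union of components of level sets of $\im f$. Near its top, this frontier consists of compact leaves close to the zero set. For a generic form, a second one-form and the maximum principle rule out such leaves, so no pencil has to be constructed or counted.

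We have not found this use of the frontier in the literature. The other ingredients are known. The conservation of $\im f$ is classical in Picard--Lefschetz theory. Forms with injective period map are used to control zeros by Llosa Isenrich and Py \cite[Section 2.2]{LP24}, following Simpson. The appeal to the maximum principle is a simple case of the cup product lemma (see \cite{NR08}), and the closing Mayer--Vietoris argument appears in \cite{Zh19}.

\subsection*{Structure of the paper}
In Section \ref{sec:forms} we choose the one-form. In Section \ref{sec:flow} we study its gradient flow and prove Theorems \ref{thm:fiber} and \ref{thm:main}.

\section{Albanese dimension and zeros of one-forms}\label{sec:forms}

Throughout, $X$ is a compact connected K\"ahler manifold, and $Z(\alpha)$ is the set of points at which a holomorphic one-form $\alpha$ vanishes. We use the following textbook facts; see \cite{Vo02} for the first two and \cite{GR84} for the third.
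\begin{enumerate}
\item[(a)] Holomorphic one-forms on $X$ are closed, and $\alpha\mapsto[\re\alpha]$ is an isomorphism of real vector spaces $H^0(X,\Omega^1_X)\to H^1(X;\R)$.
\item[(b)] The rank of the Albanese map at $x$ is the dimension of the span of the values at $x$ of all holomorphic one-forms. The maximum of this rank is $a(X)$.
\item[(c)] Analytic sets are locally connected. A proper analytic subset of a connected complex manifold is nowhere dense and has connected complement.
\end{enumerate}

The first lemma is standard, and we include its proof.

\begin{lemma}\label{lem:exact}
If $\alpha$ is a holomorphic one-form on $X$, then $\re\alpha$ is exact on some open neighborhood of $Z(\alpha)$.
\end{lemma}

\begin{proof}
Put $Z=Z(\alpha)$. By (c), each point of $Z$ has an open neighborhood $O$ such that $O\cap Z$ is connected and $\re\alpha$ has a primitive $u$ on $O$. The set $u(O\cap Z)$ is connected and consists of critical values, so it is a point by Sard's theorem. We may take this point to be $0$.

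By compactness there is then an $r>0$ such that, for each $z\in Z$, the metric ball $D(z,3r)$ carries a primitive $u_z$ that vanishes on $Z\cap D(z,3r)$. If $D(z,r)$ meets $D(z',r)$, then $D(z',r)\subseteq D(z,3r)$. On $D(z',r)$ the difference $u_z-u_{z'}$ is constant, and it vanishes at $z'$. So the $u_z$ glue to a primitive on $\bigcup_{z\in Z}D(z,r)$.
\end{proof}

\begin{lemma}\label{lem:choice}
If $a(X)\geq 2$, there are holomorphic one-forms $\alpha,\beta$ on $X$ such that
\begin{enumerate}
\item the group of periods of $\re\alpha$ is $\Z$;
\item $\alpha$ and $\beta$ are exact on an open neighborhood $V$ of $Z(\alpha)$;
\item $\alpha\wedge\beta$ is not identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an injective homomorphism $H_1(X;\Z)/\mathrm{Tor}\to\R$. By (a), it is the period map of $\re\alpha_0$ for a holomorphic one-form $\alpha_0$. Let $V$ be an open neighborhood of $Z(\alpha_0)$ on which $\re\alpha_0$ is exact. Every loop in $V$ has period zero, so its class in $H_1(X;\Z)$ is torsion. Hence \emph{every} closed one-form on $X$ is exact on $V$.

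Since $\alpha_0$ has no zeros on the compact set $X\setminus V$, the same holds for all holomorphic one-forms close to $\alpha_0$. By (a), one of these has a real part with nonzero rational cohomology class. A real multiple $\alpha$ of that form satisfies (1), and (2) then holds for every $\beta$.

By (b), there are holomorphic one-forms $\omega_1,\omega_2$ with $\omega_1\wedge\omega_2\not\equiv0$. Pick a point where neither $\alpha$ nor $\omega_1\wedge\omega_2$ vanishes. There $\alpha$ is not proportional to both $\omega_1$ and $\omega_2$, so one of them serves as $\beta$.
\end{proof}

\section{Gradient flows and algebraic fibrations}\label{sec:flow}

Let $p\colon\wX\to X$ be the universal cover. We use the same symbol for a form on $X$ and for its pullback to $\wX$. The following proposition is the core of the proof.

\begin{proposition}\label{prop:connected}
Let $\alpha,\beta$ be holomorphic one-forms satisfying conditions \textup{(2)} and \textup{(3)} of Lemma \ref{lem:choice}. Let $f=h+ik\colon\wX\to\C$ be a primitive of $\alpha$, with $h$ and $k$ real. Then $\{h>c\}$ is connected for every $c\in\R$.
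\end{proposition}

\begin{proof}
The functions $f$, $h$ and $k$ have the same critical set $p^{-1}(Z(\alpha))$. Its complement $M$ is connected by (c).

Let $\Phi_t$ be the gradient flow of $h$ for the lifted metric. It is the lift of a flow on $X$, so it is defined for all $t$. It fixes the points outside $M$, and $h$ is strictly increasing along the orbits in $M$. By the Cauchy--Riemann equations $\nabla h$ is orthogonal to $\nabla k$, so \emph{$k$ is constant along orbits}.

The height gained in unit time is invariant under deck transformations. Thus
\[
\mu(p(x)):=h(\Phi_1(x))-h(x)
\]
defines a continuous function $\mu\geq0$ on $X$ whose zero set is $Z(\alpha)$. As $X\setminus V$ is compact, we can fix $\delta>0$ such that the compact set $A:=\{\mu\leq\delta\}$ lies in $V$.

Each component $W$ of $p^{-1}(V)$ is a covering space of a component $p(W)$ of $V$. Since $\alpha$ is exact on $V$, we have
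\begin{equation}\label{eq:descend}
f|_W=f_W\circ p\quad\text{for a holomorphic function $f_W$ on $p(W)$.}
\end{equation}

\begin{claim}\label{cl:escape}
If $h(\Phi_t(x))$ stays bounded as $t\to+\infty$, then $k(x)$ is a critical value of $k$.
\end{claim}

Indeed, $h(\Phi_t(x))$ then converges, so $\mu(p(\Phi_t(x)))\to0$. Hence the orbit eventually stays in one component $W$ of $p^{-1}(V)$, and its projection accumulates at a point $z\in Z(\alpha)$. This point lies in $p(W)$, because $p(W)$ is closed in $V$. By \eqref{eq:descend} and the conservation of $k$, we get $k(x)=\im f_W(z)$. This is the value of $k$ at any lift of $z$ to $W$, which proves the claim.

\smallskip

Now suppose that $\{h>c\}$ is the disjoint union of nonempty open sets $Y_1$ and $Y_2$. Each $Y_j$ is preserved by the forward flow, so the basins
\[
U_j:=\bigcup_{t\geq0}\Phi_{-t}(Y_j),\qquad j=1,2,
\]
are disjoint open sets. Let $T\subseteq\R$ be the set of regular values of $k$. It is dense by Sard's theorem, and Claim \ref{cl:escape} gives
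\begin{equation}\label{eq:regular}
k^{-1}(T)\subseteq U_1\cup U_2.
\end{equation}
Consider the common frontier $B:=M\cap\overline{U_1}\cap\overline{U_2}$. It misses $U_1\cup U_2$, so $h\leq c$ on $B$.

\begin{claim}\label{cl:frontier}
The set $B$ is nonempty, and it is a union of connected components of level sets of $k|_M$.
\end{claim}

As $k|_M$ is a submersion, $k^{-1}(T)$ is dense in $M$. By \eqref{eq:regular}, the sets $\overline{U_1}$ and $\overline{U_2}$ cover $M$. Both meet $M$, which is connected, so $B\neq\emptyset$.

Next, cover $M$ by charts $Q=I\times D$, with $I$ an interval and $D$ a ball, in which $k$ is the projection to $I$. For $s\in I\cap T$, the connected slice $\{s\}\times D$ lies in exactly one $U_j$, by \eqref{eq:regular}. Let $T_j$ be the set of $s\in I\cap T$ whose slice lies in $U_j$. Then $T_j\times D=U_j\cap Q\cap k^{-1}(T)$ is dense in the open set $U_j\cap Q$. Hence $\overline{U_j}\cap Q=\overline{T_j}\times D$, with the closure of $T_j$ taken in $I$. So $B\cap Q$ is a union of slices. Therefore $B$ meets each level set of $k|_M$ in an open and closed subset, and the claim follows.

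\smallskip

In particular $B$ is invariant under the flow. Put $m:=\sup_B h\leq c$. By Claim \ref{cl:frontier}, the set $B\cap\{h>m-\delta\}$ contains a nonempty open piece of a level set of $k|_M$. In holomorphic coordinates with $z_1=f$, this piece is given by $\im z_1=\mathrm{const}$. By the identity theorem, $\alpha\wedge\beta$ cannot vanish at all of its points. So there is an $x\in B$ with
\[
h(x)>m-\delta\qquad\text{and}\qquad(\alpha\wedge\beta)_x\neq0.
\]
Moving $x$ slightly along its orbit, we may also assume, by Sard's theorem, that $h(x)$ is a regular value of $h$.

Let $L$ be the component of $f^{-1}(f(x))$ through $x$. It is a complex hypersurface contained in $M$, and $L\subseteq B$ by Claim \ref{cl:frontier}. For $y\in L$ we have $\Phi_1(y)\in B$ and $h(y)=h(x)$, so
\[
\mu(p(y))\leq m-h(x)<\delta.
\]
Thus $p(L)\subseteq A$, and $L$ lies in one component $W$ of $p^{-1}(V)$. By \eqref{eq:descend}, $W\cap f^{-1}(f(x))$ is a covering space of a smooth level set of $f_W$. Hence $p(L)$ is a component of that level set, and so it is closed in $V$. Being contained in $A$, it is a \emph{compact} connected complex submanifold of $V$.

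A primitive of $\beta$ on $V$ is holomorphic, so it is constant on $p(L)$ by the maximum principle. Therefore $\beta_x$ vanishes on $T_xL=\ker\alpha_x$. This means that $(\alpha\wedge\beta)_x=0$, contrary to the choice of $x$.
\end{proof}

Both theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Take $\alpha,\beta$ as in Lemma \ref{lem:choice}, and $h$ as in Proposition \ref{prop:connected}. The periods of $\re\alpha$ define an epimorphism $\phi\colon\pi_1(X)\to\Z$ with $h(\gamma x)=h(x)+\phi(\gamma)$. Let $c$ be a regular value of $h$, and put $S=h^{-1}(c)$. Applying Proposition \ref{prop:connected} to $\alpha$ and to $-\alpha$, we see that $\{h\geq c\}$ and $\{h\leq c\}$ are connected manifolds with common boundary $S$. The Mayer--Vietoris sequence
\[
0=H_1(\wX)\longrightarrow\widetilde H_0(S)\longrightarrow
\widetilde H_0(\{h\geq c\})\oplus\widetilde H_0(\{h\leq c\})=0
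\]
shows that $S$ is connected. The quotient $F=S/\ker\phi$ is a regular fiber of the map $X\to\R/\Z$ induced by $h$, so it is a closed manifold. Thus $\ker\phi$ is the deck group of the connected regular cover $S\to F$. It is therefore a quotient of the finitely generated group $\pi_1(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $va(G)\leq1$ fails, some compact K\"ahler manifold with fundamental group $G$ has a finite cover $X'$ with $a(X')\geq2$. By Theorem \ref{thm:fiber}, the finite index subgroup $\pi_1(X')$ of $G$ algebraically fibers.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The picture behind Claim \ref{cl:frontier} is visible for $f(z)=z^2$ on $\C$ and $c=0$. The basins are the half-planes $\pm\re z>0$, and $B$ is the imaginary axis with the origin removed. The compact leaves found in the proof are points.
\item The form $\alpha$ does have to be chosen. Let $X$ be a product of two curves of genus at least two, and let $\alpha$ be a form with property (1) pulled back from the first factor. Then $\ker\phi$ is not finitely generated. Here $Z(\alpha)$ consists of copies of the second factor, and no form $\beta$ with $\alpha\wedge\beta\not\equiv0$ is exact near it.
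\item The injective homomorphisms used in Lemma \ref{lem:choice} are dense in $H^1(X;\R)$. So the proof shows that, when $a(X)\geq2$, the real multiples of algebraic fibrations are dense in $H^1(X;\R)$. Delzant's theorem \cite{De10} says more, since it identifies the exceptional classes. Theorem \ref{thm:main} does not need that description, and we have not reproved it.
\end{enumerate}
\end{remarks}

\end{document}
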